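\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\plog{\operatorname{polylog} n}
\newcommand\ip[2]{\langle #1,#2\rangle}
\title{Hop-Spanners for Unit Ball Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-hop spanner of a graph is a subgraph in which the endpoints of every edge of the graph are at distance at most 2. Conroy and T\'oth proved that unit disk graphs have 2-hop spanners of linear size, and asked whether this extends to unit balls in $\R^d$ for $d\ge3$. We prove the following for $n$ unit balls.
(1) In $\R^3$, there is always a 2-hop spanner with $n(\log n)^{O(\log\log n)}$ edges; the best published bound is $O(n^{4/3+\eps})$.
(2) In $\R^3$, $\Omega(n\log n)$ edges are sometimes necessary, so the answer to the question is negative for every $d\ge 3$.
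(3) In $\R^4$, the worst-case size is $\Theta(n^{4/3})$.
\end{abstract}

\section{Introduction}

A \emph{$t$-hop spanner} of a graph $G$ is a subgraph that joins the endpoints of each edge of $G$ by a path with at most $t$ edges. The value $t=2$ is the smallest for which any edge can be omitted. A triangle-free graph is its own only 2-hop spanner, so sparse 2-hop spanners require additional structure.

\paragraph{From Disks to Balls.}
Conroy and T\'oth~\cite{CT} showed that every $n$-vertex unit disk graph has a 2-hop spanner with $O(n)$ edges, improving an $O(n\log n)$ bound of Dumitrescu et al.~\cite{DGT}. They left the case of unit balls in $\R^d$, $d\ge3$, open. With three hops, $O(n\log n)$ edges suffice for fat objects in any fixed dimension~\cite{CH}. For two hops, Bhore et al.~\cite{B} obtained $O(n^{4/3+\eps})$ edges for balls in $\R^3$ and $O(n^{7/5+\eps})$ in $\R^4$. They proved a lower bound of $\Omega(n^{4/3})$ for unit balls in $\R^5$, but no superlinear lower bound for balls in $\R^3$ or $\R^4$.

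\paragraph{Our Contributions.}
\begin{enumerate}
\item Unit ball graphs in $\R^3$ have 2-hop spanners with $n(\log n)^{O(\log\log n)}$ edges (Theorem~\ref{thm:main} in Section~\ref{sec:3d}).
\item Some of them require $\Omega(n\log n)$ edges (Theorem~\ref{thm:lb} in Section~\ref{sec:lb}).
\item In $\R^4$, $O(n^{4/3})$ edges suffice, and this is tight (Theorem~\ref{thm:4d} in Section~\ref{sec:4d}, and Theorem~\ref{thm:lb}).
\end{enumerate}

\paragraph{Related Previous Work.}
The reduction to two cliques by a tiling follows~\cite{DGT,CT}, and the greedy choice of dense stars is due to Kortsarz and Peleg~\cite{KP}. Charging a distance to its endpoint with the lighter surroundings is the idea behind semi-separated pair decompositions~\cite{V}. Section~\ref{sec:4d} sharpens the shallow-cutting argument of~\cite{B}. As in~\cite{B}, our lower bounds come from $C_4$-free bipartite graphs. The one in $\R^4$ adapts the known device of squaring a point-line incidence; see~\cite{CHP}. The one in $\R^3$ lifts to a $C_4$-free point-halfspace incidence graph in $\R^4$ with $\Omega(n\log n)$ edges; Hunter et al.~\cite{H} obtained $\Omega(n\log n/\log\log n)$.

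\paragraph{Definitions.}
The \emph{unit ball graph} of a finite point set joins two points if their distance is at most 1. After a slight scaling, no distance equals 1, so we may perturb the points. We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Logarithms are binary, $n$ is large, and $\plog$ stands for $(\log n)^{O(1)}$. The set of endpoints of an edge set $\Phi$ is $V(\Phi)$.

\section{Two-Hop Spanners in Three Dimensions}\label{sec:3d}

Fix a large constant $\Lambda$. Constants in counting bounds may depend on $\Lambda$, but those in geometric estimates do not. Let $A,B\subset\R^3$ be disjoint sets, each of diameter at most $1/\Lambda$, with $|A\cup B|\le n$. Put
\[ f(z,b)=|z-b|^2-1 .\]
We identify $b\in B$ with the closed ball of radius 1 around it, so $z\in b$ means $f(z,b)\le0$. An \emph{edge} is a pair $ab\in A\times B$ with $a\in b$. It is \emph{dominated} by $z\in A$ if $z\in b$, and by $z\in B$ if $a\in z$. The key lemma states that a large edge set has a dense part dominated by one point.

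\begin{lemma}\label{lem:key}
Let $F$ be a set of edges and $D\ge1$. Suppose that
\begin{equation}\label{eq:D}
\text{for all $\Phi\subseteq F$, every $z\in A\cup B$ dominates at most $D\,|V(\Phi)|$ edges of $\Phi$.}
\end{equation}
Then $|F|\le DQ\,|A\cup B|$, where $Q=(\log n)^{O(\log\log n)}$.
\end{lemma}

We assume that $F$ is larger and derive a contradiction. Sections~\ref{ss:refine} and~\ref{ss:scales} reduce to neighborhoods that either use few distance scales or resemble geometric progressions. Sections~\ref{ss:three} and~\ref{ss:clean} produce a subgraph in which two balls with a common neighbor $a$ share no point of $A$ far from $a$. Sections~\ref{ss:conical} and~\ref{ss:proof} show that such a subgraph cannot be dense. We first deduce the main result.

\begin{theorem}\label{thm:main}
Every $n$-vertex unit ball graph in $\R^3$ has a 2-hop spanner with $n(\log n)^{O(\log\log n)}$ edges.
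\end{theorem}
\begin{proof}
Tile space with cubes of diameter $1/\Lambda$, and take a spanning star on the points in each cube. Let $A$ and $B$ be the point sets of two cubes at distance at most 1, and let $F$ be the set of edges between them that have no 2-hop path yet.

Choose $z$ and a nonempty set $\Phi\subseteq F$ dominated by $z$ so that $D'=|\Phi|/|V(\Phi)|$ is maximal. Since $A$ and $B$ are cliques, $z$ is adjacent to all other vertices of $V(\Phi)$, and this star serves all of $\Phi$. By Lemma~\ref{lem:key} with $D=2D'$, the cost per served edge is at most $1/D'\le 2Q|A\cup B|/|F|$. Repeating until $F$ is empty costs $O(Q|A\cup B|\log n)$ edges. Each cube belongs to $O(1)$ pairs.
\end{proof}

\subsection{Refining a Dense Graph}\label{ss:refine}

A \emph{$K$-graph} is a nonempty graph of minimum degree at least $K$. Every nonempty graph with $|E|\ge K|V|$ contains one.

Suppose that $|F|>DQ|A\cup B|$, and sample each vertex with probability $1/D$. The expectation of $|E|-\frac Q2|V|$ in the sampled subgraph of $F$ is at least $Q/2$. For each $z$, the edges dominated by $z$ can be oriented with outdegrees at most $2D$. By Chernoff's bound, with probability at least $1-n^{-3}$ all these outdegrees drop to $O(\log n)$. We thus obtain a $(Q/2)$-graph that satisfies \eqref{eq:D} with $D=O(\log n)$, for every $z$ in the original set $A\cup B$. From now on $D$ has this value.

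A \emph{refinement} is obtained by deleting edges and vertices, and by splitting a vertex into copies among which its edges are distributed. Refinements preserve \eqref{eq:D}. Their vertices are called $A$-vertices and $B$-vertices, and we regard each neighborhood $N(v)$ as a set of points. All statements below remain true when $A$ and $B$ are interchanged.

\begin{observation}\label{obs}
Let $G$ be a $2(K'+KM)$-graph. Suppose that any $K'$ neighbors of a $B$-vertex include a \emph{good} set of $K$ points. Suppose also that the edges to good sets are labeled, with at most $M$ possible labels at each $A$-vertex. Then $G$ has a refinement with $|E|\ge K|V|/2$ in which every $N(b)$ is good and all edges at an $A$-vertex have the same label.
\end{observation}
\begin{proof}
Split good sets off each $B$-vertex until fewer than $K'$ edges remain, and delete these. At least half of the edges survive. Split each $A$-vertex by label. Each side now has at most $|E|/K$ vertices.
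\end{proof}

\subsection{Scales and Regions}\label{ss:scales}

The \emph{scale} of $h>0$ is $\lfloor\log h\rfloor$. Let $P$ be a multiset of at most $n^2$ points, and let $P(z,r)$ be the number of them within distance $r$ of $z$. We call $h$ \emph{active} for $z\in P$ if $P(z,2h)\ge2P(z,h/3)$. The active numbers of $z$ have $O(\log n)$ scales. The distance $h>0$ between two points of $P$ is active for at least one of them, namely the one with smaller $P(\cdot,h/3)$. Unless stated otherwise, $P$ is $A$ or $B$.

A set $X$ is \emph{$L$-bounded} if, for each $x\in X$, the distances from $x$ to the other points of $X$ have at most $L$ scales.

\begin{lemma}\label{lem:cluster}
An $L$-bounded set $X\subset\R^3$ contains $\lfloor |X|/O(dL)\rfloor$ disjoint $d$-element \emph{clusters} such that the distance between any two is at least $\Lambda$ times the larger of their diameters.
\end{lemma}
\begin{proof}
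Assume $d\ge2$. Repeatedly pick $d$ remaining points $Y$ of minimum diameter, and delete all points within distance $\Lambda\operatorname{diam}Y$ of $Y$. By minimality, each step deletes $O(d)$ points.

A later cluster $Y'$ \emph{conflicts} with $Y$ if their distance is less than $\Lambda\operatorname{diam}Y'$. Fix $x\in Y$. The conflicting clusters at distance in $[R,2R)$ from $x$ have diameter at least $R/(\Lambda+1)$. They are therefore at least $R/2$ apart, so there are $O(1)$ of them. Hence $Y$ conflicts with $O(L)$ later clusters, and an $\Omega(1/L)$ fraction of the clusters is free of conflicts.
\end{proof}

A graph is \emph{conical} if there are a cone of half-angle $10^{-3}$ with apex $o\in A$ and a number $c>0$ such that the following holds for every $B$-vertex $b$.
\begin{itemize}
\item The set $N(b)$ lies in the cone. Its distances from $o$ are at least $c$, and any two differ by a factor of at least $\Lambda$.
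\item Three former neighbors of $b$, its \emph{anchors}, lie in the cone within distance $c/\Lambda$ of $o$.
\end{itemize}
Here ``former'' refers to the graph that was refined to obtain the conical one.

\begin{lemma}\label{lem:dich}
For every $K\le\plog$ there is $L\le\plog$ such that, for all $K'\ge L$, every $4K'$-graph has a refinement that is either a conical $K$-graph, or a $K'$-graph in which every $N(b)$ is $L$-bounded.
\end{lemma}
\begin{proof}
For each $j\le\log n$, go through the smallest balls that are centered at a point of $A$ and contain at least $2^j$ points of $A$, in order of increasing radius. Greedily select a disjoint family $\mathcal D_j$.

Let $X\subseteq A$ be a set that is not $L$-bounded, and let $k$ be a large multiple of $K\log n$. There are $x,z_1,z_2,\ldots\in X$, $\Omega(L)$ in number, whose distances $d_i=|z_i-x|$ satisfy $d_{i+1}\ge10\Lambda d_i$. If $L$ is large enough, then $A(x,d_{i+k+1})<2A(x,d_i)$ for some $i$. Let $2^j\le A(x,d_i)<2^{j+1}$. Some ball of $\mathcal D_j$ lies entirely within distance $3d_i$ of $x$; let $o$ be its center. At most three balls of $\mathcal D_j$ lie entirely within distance $d_{i+k+1}$ of $x$. So for each $z\in\{z_{i+1},\dots,z_{i+k}\}$, the ball of $o$ is among the first three members of $\mathcal D_j$ swallowed by a ball growing around $z$. Thus $z$ determines $o$ up to $O(\log n)$ choices.

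The distances of these $k$ points from $o$ differ by factors of at least $\Lambda$. Keep a constant fraction of them that lie in one of $O(1)$ fixed cones at $o$. Build a balanced binary tree on $A$, sorted by distance from $o$. Descending into the child with more kept points, we reach a node with at least $2K+4$ of them in each child. Let $c$ be the least distance from $o$ in its outer child. The outer child supplies a good set of $2K$ points, and the inner child supplies three anchors. We label the good set by $o$, the cone and the node. A point admits $O(\log^2n)$ labels.

Now remove good sets from each $N(b)$ until it is $L$-bounded. If at least half of the edges remain, they contain a $K'$-graph. Otherwise, split vertices as in Observation~\ref{obs} to get a $K$-graph, and take a connected component. All its edges have the same label, so it is conical.
\end{proof}

We treat two cases in parallel, each with its own family of \emph{regions}. We assume that the distances within $A$ are distinct.

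\emph{Ball case:} every $N(b)$ is $L$-bounded, with $L\le\plog$. A region is a ball of radius $\rho=2^i$, centered at a point of $(\rho/4)\mathbb Z^3$, such that $A(z,50\rho)\ge2A(z,\rho)$ for every $z\in A$ in the ball. A point is \emph{remote} from the region if its distance from it is at least $\Lambda\rho$.

\emph{Shell case:} the graph is conical, with $o$ as the origin. Build a balanced binary tree on the points $z\in A$ in the cone with $|z|\ge c$, sorted by $|z|$. A node whose norms range from $l$ to $r$ defines the region consisting of the points of the cone with $l\le|z|\le r$. A point of the cone is \emph{remote} from it if $|z|\le l/\Lambda$ or $|z|\ge\Lambda r$. Anchors are remote from all regions.

In both cases a point of $A$ lies in $O(\log n)$ regions. Two regions are \emph{separated} if all points of each are remote from the other.

\begin{lemma}\label{lem:regions}
In both cases, for every $X\subseteq N(b)$ with $|X|\ge Kd\plog$, there are $K$ pairwise separated regions, each containing $d$ points of $X$. In the ball case, these points lie within half the radius from the center.
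\end{lemma}
\begin{proof}
In the ball case, apply Lemma~\ref{lem:cluster} and pick one representative from each cluster. Apply the lemma again to group representatives into pairs. The distance $h$ within a pair is active for one of its points $x$. Take the ball of radius $\rho=2^i\in(h/20,h/10]$ around the grid point nearest to $x$. It is a region because $h$ is active, and its concentric half contains the cluster of $x$. Different pairs give separated regions.

In the shell case, there are $\Omega(|X|/(d\log n))$ minimal nodes with at least $d$ points of $X$. Take every third one.
\end{proof}

\subsection{Three Balls Around an Axis}\label{ss:three}

An \emph{axis} is a directed line $\ell$. The axes used below come from a countable family determined by $A$. So we may assume that no point of $B$ lies on an axis, and that no two have the same angle around one.

Take $\ell$ as the first coordinate axis, and let $\mathcal V$ be the span of the functions $1$, $z_1$ and $|z|^2$. Let $b^-,b,b^+\in B$ appear in this angular order around $\ell$, within a half-turn. Then there are $\lambda,\mu>0$ with $\lambda+\mu=1$, and $\kappa<1$, such that
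\begin{equation}\label{eq:delta}
\delta(z):=\lambda f(z,b^-)+\mu f(z,b^+)-(1-\kappa)f(z,b)
\end{equation}
belongs to $\mathcal V$. Its coefficient of $|z|^2$ is $\kappa$.

Points $w^-,w^+$ \emph{flank} a point $a$ if the vectors $a-w^-$ and $w^+-a$ make angles at most $1/10$ with $\ell$, and $\operatorname{dist}(a,\ell)\le\frac1{10}\min|w^\pm-a|$.

\begin{lemma}\label{lem:three}
Let $a\in A\cap b^-\cap b^+$ be flanked by points $w^\pm\in A$ that lie in $b$ but in neither $b^-$ nor $b^+$. Put $u=|a-w^-|$, $v=|a-w^+|$ and $g=|b^--b^+|$. Suppose that $-f(a,b)\lesssim uv\min|b-b^\pm|^2$, which holds in particular if $a\notin b$. Then
\[ |b-b^-|\asymp\mu g,\qquad |b-b^+|\asymp\lambda g,\qquad \kappa\asymp\lambda\mu g^2, \]
and for all $z$,
\[ \delta(z)=\kappa\Big(|z-a|^2+O\big((u+v)|z-a|+uv\big)\Big). \]
\end{lemma}
\begin{proof}
Place the origin at the point of $\ell$ nearest to $a$, and write $\delta=\kappa|z|^2-\beta z_1+\gamma$. Let $T=|\kappa|+\min|b-b^\pm|^2$. The hypotheses give $\delta(a)\lesssim Tuv$, hence $\gamma\lesssim Tuv$. The two inequalities $\delta(w^\pm)>0$ then give $|\beta|\lesssim T(u+v)$, and the one for the nearer point gives $|\gamma|\lesssim Tuv$.

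Let $m=\lambda b^-+\mu b^+$. The first two terms of \eqref{eq:delta} sum to $|z-m|^2+\lambda\mu g^2-1$. Comparing linear terms gives $|m-b|\lesssim T$. Also $|m-b|$, $u$ and $v$ are at most $1/\Lambda$. Evaluating \eqref{eq:delta} at $z=b$ therefore yields
\[ \kappa(1+|b|^2)=\lambda\mu g^2+O(T/\Lambda). \]
Since $|m-b^-|=\mu g$ and $|m-b^+|=\lambda g$, we also have $\min|b-b^\pm|^2\lesssim\lambda\mu g^2+T/\Lambda$. Thus $T\asymp\kappa\asymp\lambda\mu g^2$, and all claims follow.
\end{proof}

Suppose in addition that $a\notin b$, that we are in the shell case with $\ell$ the axis of the cone, and that $w^-,a,w^+$ lie in the cone with norms increasing by factors of at least $\Lambda$. Write $\delta=\kappa|z|^2-\beta z_1+\gamma$ with the origin at $o$. Then $\delta(a)<0<\delta(w^\pm)$ gives
\begin{equation}\label{eq:coef}
\kappa|a|\lesssim\beta\lesssim\kappa|w^+|\qquad\text{and}\qquad \beta|w^-|\lesssim\gamma\le\beta|a| .
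\end{equation}

\subsection{Clean Graphs}\label{ss:clean}

A graph is \emph{clean} if every $A$-vertex $a$ has an axis and two regions $I(a)\subseteq R(a)$ containing $a$, with the following properties. In the shell case, all axes are the axis of the cone.
\begin{itemize}
\item[(C1)] For every $B$-vertex $b$, the regions $R(a)$, $a\in N(b)$, are pairwise separated.
\item[(C2)] The set $N(a)$ lies within a half-turn around the axis of $a$. Each edge $ab$ has two \emph{witnesses} $w^\pm\in A\cap b\cap R(a)$, which flank $a$ and are remote from $I(a)$.
\item[(C3)] For distinct $b,b'\in N(a)$, no point of $A$ remote from $I(a)$ lies in $b\cap b'$. Moreover, $-f(a,b)\lesssim|b-b'|^2\,|a-w^-|\,|a-w^+|$ for the witnesses of $ab$.
\item[(C4)] For distinct $b,b'\in N(a)$ and any five points of $A$, there is a \emph{separator} $q\in B$ that contains neither $a$ nor these points, such that Lemma~\ref{lem:three} applies to $(b,q,b')$ and $a$, for some axis and some flanking points in $I(a)$. For fixed $b$, the other neighbors of $a$ fall into $O(\log n)$ classes, and $q$ lies angularly between $b$ and the whole class of $b'$.
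\end{itemize}
These properties are inherited by refinements. By (C2) and (C3), Lemma~\ref{lem:three} applies to any three neighbors of $a$, using the witnesses of the middle one.

\begin{lemma}\label{lem:clean}
In both cases, every $(K\plog)$-graph has a refinement that is a clean $K$-graph.
\end{lemma}
\begin{proof}
\textbf{Step 1: Forming cells.} Let $K_1$ and $d$ be parameters. Given $K_1d\plog$ neighbors of $b$, use Lemma~\ref{lem:regions} to find \emph{inner} regions, each with a \emph{bundle} of $d$ neighbors. Pick one representative per bundle. Apply the lemma again to find $K_1$ separated \emph{outer} regions, each with a large constant number of representatives. An outer region contains the inner regions of its representatives.

In each outer region we choose three representatives $w^-,x,w^+$ and an axis such that $w^\pm$ flank every point of the inner region of $x$. In the shell case, any three will do, in order of their norms. In the ball case, order the representatives and color each pair by the nearest of finitely many fixed directions. Ramsey's theorem gives a monochromatic triple. The axis has this direction and passes through the center of the inner region of $x$.

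The $K_1$ bundles of the points $x$ form a good set. We label a bundle by its two regions, its axis, and the one of two fixed half-turns around the axis that contains $b$. Apply Observation~\ref{obs}, and call the edges with a common label a \emph{cell}. The resulting graph $(V,E)$ has $|V|\le2|E|/(K_1d)$. A $B$-vertex of a cell has $d$ edges in it, and has two \emph{guards} $w^\pm$ that flank all $A$-vertices of the cell.

\smallskip\noindent\textbf{Step 2: Finding separators.} Let $\omega=1/(10\log n)$, $\eta=\omega/100$, $d_0=\lceil D/\eta\rceil$ and $d=4d_0$. Sort the $B$-vertices of each cell by angle, and process its edge set recursively. A set $\Phi$ with $|\Phi|\le d_0|V(\Phi)|$ is a leaf.

Otherwise, by \eqref{eq:D}, every point dominates at most $\eta|\Phi|$ edges of $\Phi$. In particular, all degrees are at most $\eta|\Phi|$. Cut the $B$-vertices into a left, a middle and a right part, so that the middle has between $\omega|\Phi|$ and $2\omega|\Phi|$ edges and the others have at most $|\Phi|/2$ each.

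Let $q$ be the $B$-endpoint of a random middle edge. Any fixed point of $A$ lies in $q$ with probability at most $1/100$. Call $b$ \emph{bad} if it contains a guard of $q$ with probability more than $1/10$. The guards of any $q$ dominate at most $2\eta|\Phi|$ edges, so at most $20\eta|\Phi|$ edges have a bad endpoint. Discard these and the middle edges, and recurse on the left and right parts.

The recursion has depth at most $2\log n$, so at least $|E|/2$ edges reach the leaves. Hence $\sum|V(\Phi)|\ge2|E|/d$ over all leaves, and $B$-vertices contribute at most $|E|/d$ to this sum. Keep one edge for each $A$-vertex in each leaf. Among these, keep at most one for each $B$-vertex in each cell. At least $|E|/d^2$ edges remain, and they contain a $(K_1/2d)$-graph.

Let $I(a)$ be the outer region of the cell of $a$. Two neighbors $b,b'$ of $a$ were sent to opposite sides at some node of the recursion, where neither was bad. With positive probability, the random $q$ of that node avoids $a$ and five given points, and has no guard in $b\cup b'$. This proves (C4), with one class for each node above the edge $ab$.

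\smallskip\noindent\textbf{Step 3: Finding witnesses.} Repeat Step~1 with $2K$ bundles of size 1, and pass to a $K$-graph. Its outer regions, axes and guards serve as the regions $R(a)$, the axes and the witnesses. The witnesses of $ab$ were neighbors of $b$ after Step~2, so they are remote from $I(a)$. This also implies $I(a)\subseteq R(a)$, and (C1) and (C2) hold.

For (C3), take a separator $q$ that avoids a given $z\in A$. By \eqref{eq:delta},
\begin{equation}\label{eq:sep}
\lambda f(z,b)+\mu f(z,b')>\delta(z).
\end{equation}
If $z$ is remote from $I(a)$, then $\delta(z)>0$, by Lemma~\ref{lem:three} in the ball case and by \eqref{eq:coef} in the shell case. So $z\notin b\cap b'$. For $z=a$ we get $-f(a,b)\lesssim|b-b'|^2uv$, where $u,v$ are the distances from $a$ to the guards of $q$. Since these guards lie in $I(a)$, we have $uv\lesssim|a-w^-|\,|a-w^+|$.
\end{proof}

A clean graph is \emph{fine} if every $B$-vertex $b$ has a number $\rho_b$ with two properties. First, $|b-b'|\ge\Lambda\max(\rho_b,\rho_{b'})$ for distinct $b,b'\in N(a)$. Second, each edge $ab$ has two \emph{companions} $b^\pm$ within distance $2\rho_b$ of $b$. These are neighbors of $a$ in a clean graph that the present one refines, and $b$ lies between them in angular order.

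\begin{lemma}\label{lem:fine}
A clean $(K\plog)$-graph in which every $N(a)$ is $(\plog)$-bounded has a refinement that is a fine $K$-graph.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:regions} with $d=3$ to subsets of $N(a)$. From each region keep the middle one of its three points, and label it by the region, whose radius is $\rho_b$. Then use Observation~\ref{obs}.
\end{proof}

\subsection{Conical Graphs Are Sparse}\label{ss:conical}

\begin{lemma}\label{lem:conical}
For some $K\le\plog$, no refinement is a conical $K$-graph.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:clean}, we may assume that the graph is clean. The origin is $o$, and the axis has direction $e_1$.

\smallskip\noindent\textbf{A coordinate on $B$.} A separator $q$ contains two points flanking $a$, but not $a$. So $q-a$ is within angle $1/10$ of being orthogonal to $e_1$. We can therefore choose $e_2,e_3$ so that every $b\in B$ is within distance $0.11$ of $e_3$ and has $|b_2|\le1/\Lambda$. The angular order is the order of $t_b=b_2/b_3$, and the weights in \eqref{eq:delta} satisfy
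\begin{equation}\label{eq:weights}
\lambda\asymp\frac{t_{b^+}-t_b}{t_{b^+}-t_{b^-}},\qquad \mu\asymp\frac{t_b-t_{b^-}}{t_{b^+}-t_{b^-}}.
\end{equation}
Let $b,b'\in N(a)$ and $g=|b-b'|$. The affine function $f(\cdot,b')-f(\cdot,b)$ is positive at both witnesses of $ab$, and its value at $a$ is bounded by (C3). Hence $|\ip{b-b'}{e_1}|\le g/9$. Also $\ip{b-b'}{b-a}=O(g^2)$ by (C3). So $b-b'$ is roughly parallel to $e_2$, and
\begin{equation}\label{eq:t}
|t_b-t_{b'}|\asymp|b-b'|\qquad\text{for }b,b'\in N(a).
\end{equation}

The proof of Lemma~\ref{lem:dich} works for any placement of the points. We apply it with the sides interchanged, placing each $b\in B$ at $t_b$ on a line. This leaves two cases.

\smallskip\noindent\textbf{Case 1: The graph is conical on both sides.} All relevant values $t_b$ lie on a ray; let $\tau_b$ be the distance from its apex. The minimum degree is a large multiple of $\log n$. So there is an edge $ab$ such that $b$ has a neighbor $a'$ with $|a'|<|a|$, and $a$ has two neighbors $b',\tilde b$ in one class of (C4) with $\tau_{b'}<\tau_{\tilde b}<\tau_b$. Let $l$ be the inner radius of $I(a)$.

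Take a separator $q$ of $b$ and $b'$ that avoids $a'$. Since $\tau_q>\tau_{\tilde b}\ge\Lambda\tau_{b'}$, the weight of $b$ is $\lambda\gtrsim\tau_{b'}/\tau_b$. By \eqref{eq:coef} and \eqref{eq:t}, $\delta(a')\gtrsim\kappa l^2\asymp\lambda\mu\tau_b^2l^2$. As $a'\in b$, inequality \eqref{eq:sep} gives
\[ f(a',b')\gtrsim\tau_b\tau_{b'}\,l^2 .\]

Now let $w^-$ be an anchor of $b'$, and let $w^+$ be the witness of $ab'$ nearer to $o$. These points lie in $b'$, flank $a'$, and are remote from both $I(a)$ and $I(a')$. By (C3), neither lies in $b$, and each lies in at most one of the three anchors of $a'$. Let $b''$ be an anchor of $a'$ that contains neither. Lemma~\ref{lem:three} applies to $(b,b',b'')$ and $a'$, with $\kappa\lesssim\tau_b\tau_{b'}$ by \eqref{eq:weights} and \eqref{eq:t}. For this triple,
\[ f(a',b')\lesssim-\delta(a')\lesssim\tau_b\tau_{b'}\,|a'|\,|w^+|\le\tau_b\tau_{b'}\,l^2/\Lambda^2, \]
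a contradiction.

\smallskip\noindent\textbf{Case 2: Every set $\{t_b:b\in N(a)\}$ is $(\plog)$-bounded.} By \eqref{eq:t} and Lemma~\ref{lem:fine}, we may assume that the graph is fine. Write $f(z,b)/(2b_3)=M_b(z)-t_bz_2-z_3$ with $M_b\in\mathcal V$. For $t_b<t_{b'}$, put
\[ \sigma_{bb'}=\frac{M_{b'}-M_b}{t_{b'}-t_b}\in\mathcal V. \]
Then $\sigma_{bb'}(z)>z_2$ on $b\setminus b'$, and $\sigma_{bb'}(z)<z_2$ on $b'\setminus b$. For an increasing triple, $\sigma_{bb^+}-\sigma_{b^-b}$ is a positive multiple of $\delta$. If Lemma~\ref{lem:three} applies and $b^\pm\in N(a)$, then its coefficient of $|z|^2$ is $\asymp|b^--b^+|$, by \eqref{eq:weights} and \eqref{eq:t}.

For each $B$-vertex $b$, let $a_0$ be its neighbor nearest to $o$. Define $\psi_b=\sigma_{bb^+}$, where $b^\pm$ are the companions of $a_0b$, and delete the edge $a_0b$. Let $a$ be a remaining neighbor of $b$, and let $z\in A\cap b\cap R(a)$. Then $z\notin b^\pm$ by (C3), so $\sigma_{b^-b}(z)<z_2<\sigma_{bb^+}(z)$. Lemma~\ref{lem:three} gives
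\begin{equation}\label{eq:flat}
0<\psi_b(z)-z_2\lesssim\rho_b|z|^2 .
\end{equation}

We denote $\alpha|z|^2-\beta z_1+\gamma$ by $(\alpha,\beta,\gamma)$. Let $R(a)$ have radii $l\le r$. Call a triple \emph{located} if its entries are positive and both $\beta/\alpha$ and $\gamma/\beta$ lie between $\Omega(l)$ and $O(r)$. Positive combinations of located triples are located.

\emph{Claim: If $b,b'\in N(a)$ and $t_b<t_{b'}$, then $\Delta=\psi_{b'}-\psi_b$ is located.}

Take a separator $q$ that avoids the witnesses of $ab$ and $ab'$, and let $g=|b-b'|$. By \eqref{eq:coef}, the function $\delta_0=\sigma_{qb'}-\sigma_{bq}=(\alpha_0,\beta_0,\gamma_0)$ is located, and $\alpha_0\asymp g$. For $\epsilon>0$ we can write
\[ \Delta=\delta_0+\delta_1+\delta_2-\epsilon|z|^2,\qquad \delta_1=\sigma_{bq}-\psi_b+\epsilon|z|^2,\qquad\delta_2=\psi_{b'}-\sigma_{qb'}. \]
By \eqref{eq:flat}, there is $\epsilon\lesssim g/\Lambda$ such that $\delta_1$ is positive at $a$ and at the witnesses of $ab$, $\delta_2$ is positive at $a$ and at the witnesses of $ab'$, and $\Delta(a)\le\epsilon|a|^2$. Consequently $\delta_1(a)+\delta_2(a)\lesssim\beta_0|a|$.

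For points $y,y'$ of the cone with $|y'|\ge\Lambda|y|$, let $P_{yy'}=(1,\beta,\gamma)$ vanish at both. Then $\beta\asymp|y'|$ and $\gamma\asymp|y||y'|$. Interpolation at $a$ and the witnesses $w^\pm$ of $ab$ gives
\[ \delta_1=c_1P_{w^-a}+c_2P_{aw^+}-c_3P_{w^-w^+},\qquad c_1,c_2,c_3>0,\quad c_3\lesssim\beta_0/|w^+| . \]
The first two terms are located. The witnesses are remote from $I(a)$, which contains the flanking points of $q$. So by \eqref{eq:coef}, the first and last entries of $c_3P_{w^-w^+}$ are $O(\alpha_0/\Lambda)$ and $O(\gamma_0/\Lambda)$. The same applies to $\delta_2$.

Let $(\alpha^*,\beta^*,\gamma^*)$ be the sum of $\delta_0$ and the four located terms. Then $\Delta=(\alpha,\beta,\gamma)$ has $\alpha\asymp\alpha^*$, $\gamma\asymp\gamma^*$ and $\beta\le\beta^*$. Finally, $\Delta(a)\le\epsilon|a|^2$ gives $\beta\gtrsim\alpha|a|+\gamma/|a|$. The claim follows.

Each of the three entries of the functions $\psi_b$ forms a multiset of at most $n^2$ reals. With respect to these multisets, each entry of $\Delta$ is active for $b$ or for $b'$. So two entries are active for the same vertex, and we charge the pair $\{ab,ab'\}$ to it. The scales of any two entries determine one of $\beta/\alpha$, $\gamma/\beta$ and $\sqrt{\gamma/\alpha}$ up to a constant factor. By the claim and (C1), this identifies $a$ among the neighbors of the charged vertex.

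Split the edges at each $A$-vertex into disjoint pairs, leaving at most one over. Every $B$-vertex is charged $O(\log^2n)$ times. Hence the average degree is $O(\log^2n)$, a contradiction if $K$ is large enough.
\end{proof}

\subsection{Few Scales on Both Sides: Proof of Lemma~\ref{lem:key}}\label{ss:proof}

Start with the $(Q/2)$-graph of Section~\ref{ss:refine}. By Lemmata~\ref{lem:dich} and~\ref{lem:conical}, applied to each side in turn, we may assume that all neighborhoods are $L$-bounded, with $L\le\plog$. Lemmata~\ref{lem:clean} and~\ref{lem:fine} give a fine $(Q/\plog)$-graph $G$ in the ball case. Let $\rho_a$ be the radius of $R(a)$. By (C3), applied to a companion, every edge satisfies $|f(a,b)|\lesssim\rho_a^2\rho_b^2$.

\paragraph{Paths of Length Three.} For every path $(a',b,a,b')$ in $G$,
\begin{equation}\label{eq:3path}
f(a',b')\asymp h^2g^2,\qquad\text{where }h=|a-a'|\text{ and }g=|b-b'| .
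\end{equation}
Indeed, name the companions of $ab$ so that $b$ lies between $b^-$ and $b'$, and let $g_\pm=|b-b^\pm|$. For the triple $(b^-,b,b^+)$, Lemma~\ref{lem:three} gives $\delta(a')\asymp g_-g_+h^2$. All three terms of \eqref{eq:delta} are nonnegative at $a'$, by (C3). Hence $f(a',b^-)$ and $|f(a',b)|$ are $O(g_-\rho_bh^2)$. For the triple $(b^-,b,b')$, we have $\delta(a')\asymp g_-gh^2$ and $\mu\asymp g_-/g$. Since $\rho_b\le g/\Lambda$, the term $\mu f(a',b')$ dominates in \eqref{eq:delta}, which proves \eqref{eq:3path}.

\paragraph{Finding a Path That Almost Closes.} We find such a path, together with $a''\in N(b')$ and distinct $p_1,p_2\in N(a')$, satisfying
\begin{equation}\label{eq:close}
|a''-a'|\lesssim h/\Lambda\qquad\text{and}\qquad|p_i-b'|\lesssim g/\Lambda .
\end{equation}
The \emph{position} of a point $y$ seen from $z$ consists of the scale $i$ of $|y-z|$ and the grid cube of side $2^i/\Lambda$ that contains $y$. The points at active distances from $z$ have $O(\log n)$ positions.

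Choose $m=O(\log\log n)$ so that $2^m$ is a large multiple of $L^2\log n$. Given $O(L)^m$ neighbors of a $B$-vertex, apply Lemma~\ref{lem:cluster} with $d=2$ a total of $m$ times, each time to representatives of the previous pairs. This yields a good set of $2^m$ points arranged in a complete binary tree. Seen from any of its points $a$, the others form $m$ groups, and the diameter of each group is $O(1/\Lambda)$ times its distance from $a$. For each group that has a point at an active distance from $a$, record the position of one such point. This list is the label of the edge, and there are $O(\log n)^m$ possibilities.

For a suitable $Q=(\log n)^{O(\log\log n)}$, Observation~\ref{obs} gives a $2^{m-1}$-graph $G'$ that refines $G$. Equality of labels has the following consequence. If $(a',b,a,b')$ is a path in $G'$ and $h=|a-a'|$ is active for $a$, then $b'$ has a neighbor $a''$ in $G$ with $|a''-a'|\lesssim h/\Lambda$.

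Next, apply Lemma~\ref{lem:cluster} twice with $d=2$ to each $N(a)$ in $G'$. This gives $\Omega(|N(a)|/L^2)$ disjoint pairs of two-element clusters. In each pair, the distance between the representatives is active for one of them, say $b$. Mark the edge $ab$ with the position of the other representative seen from $b$. An $\Omega(1/L^2)$ fraction of the edges is marked, and each $B$-vertex admits $O(\log n)$ marks. So two edges $ab$ and $a'b$ have the same mark. Name them so that $|a-a'|$ is active for $a$. Let $b'$ be a point of the cluster that defines the mark of $ab$, and let $\{p_1,p_2\}$ be the cluster that defines the mark of $a'b$. Then \eqref{eq:close} holds.

\paragraph{The Contradiction.} Fix $p\in\{p_1,p_2\}$ and put $H=h^2g^2$. By \eqref{eq:3path} and the bound on edges, $|f|\lesssim H$ on $\{a,a',a''\}\times\{b,b',p\}$, except possibly at $(a'',p)$. Let
\[ \alpha=a'-a,\quad\beta=b'-b,\quad\nu=b-a,\quad\xi=a''-a',\quad\zeta=p-b' . \]
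The identity
\[ 2\ip{x-x'}{y-y'}=f(x,y')+f(x',y)-f(x,y)-f(x',y') \]
shows that $\ip\alpha\beta$, $\ip\xi\beta$ and $\ip\alpha\zeta$ are $O(H)$. Comparing the values of $f(\cdot,b)$ at $a,a',a''$ gives $\ip\alpha\nu=O(h^2)$ and $\ip\xi\nu=O(h^2/\Lambda)$. Similarly, $\ip\beta\nu=O(g^2)$ and $\ip\zeta\nu=O(g^2/\Lambda)$.

In particular, $\alpha,\beta,\nu$ are almost orthogonal, and $|\nu|\asymp1$. Write $\xi=c_1\alpha+c_2\beta+c_3\nu$; then $|c_1|\lesssim1/\Lambda$. Inner products with $\nu$ and $\beta$ give $|c_3|\lesssim h^2/\Lambda+|c_2|g^2$ and $|c_2|\lesssim h^2+|c_3|$. So $|c_2|,|c_3|\lesssim h^2$, and therefore $\ip\xi\zeta=O(H/\Lambda)$. By \eqref{eq:3path},
\[ f(a'',p)=f(a'',b')+f(a',p)-f(a',b')-2\ip\xi\zeta\le-\Omega(H). \]
This holds for both $p_1$ and $p_2$. However, for a separator of $p_1,p_2\in N(a')$ that avoids $a''$, inequality \eqref{eq:sep} and Lemma~\ref{lem:three} give
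\[ \lambda f(a'',p_1)+\mu f(a'',p_2)\ge-O(|p_1-p_2|^2\rho_{a'}^2)\ge-O(H/\Lambda^2). \]
This contradiction proves Lemma~\ref{lem:key}.\qed

\section{Two-Hop Spanners in Four Dimensions}\label{sec:4d}

We use Matou\v sek's shallow cutting lemma~\cite{M} in the following form. Given $m$ lower halfspaces in $\R^5$ and $k\ge1$, the points that lie in at most $k$ of them can be covered by $O(1+(m/k)^2)$ possibly unbounded simplices, the interior of each being crossed by at most $k$ bounding hyperplanes.

\begin{theorem}\label{thm:4d}
Every $n$-vertex unit ball graph in $\R^4$ has a 2-hop spanner with $O(n^{4/3})$ edges.
\end{theorem}
\begin{proof}
After tiling, it suffices to serve the edges between two cliques $A$ and $B$ with $n$ points in total. Sample each point of $A$ with probability $n^{-2/3}$, and keep all edges at sampled points. It remains to serve the edges at the set $B'\subseteq B$ of points with no sampled neighbor. Their expected number is at most $n^{5/3}$. Fix a sample with at most $3n^{1/3}$ points that leaves at most $3n^{5/3}$ such edges.

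For $i\ge0$ and $k=2^in^{2/3}\le2n$, let $A_i$ consist of the points of $A$ with at most $k$ neighbors in $B'$ that belong to no earlier $A_j$. Then $|A_i|\le6n/2^i$. The lifting $z\mapsto(z,|z|^2)$ turns $B'$ into lower halfspaces in $\R^5$. The cutting lemma partitions $A_i$ into $O(n^2/k^2)$ sets, each with at most $2k$ neighbors in $B'$.

Split these sets into $O(n^2/k^2+|A_i|/\sqrt k)$ groups of at most $\sqrt k$ points. Keep the complete graph on each group, and one edge to the group from each of its neighbors in $B'$. This serves all edges between $A_i$ and $B'$ at cost $O(n^2/k+|A_i|\sqrt k)=O(2^{-i/2}n^{4/3})$. Summing over $i$ completes the proof.
\end{proof}

\section{Lower Bound Constructions}\label{sec:lb}

We describe bipartite graphs by the sign of a polynomial, and then realize them with unit balls. A \emph{row} is a triple $(x,y,U)$ and a \emph{column} is a triple $(t,z,W)$, where $x,y,t,z\in\R$ and $U,W$ are affine functions on $\R$. Their \emph{value} is
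\[ \varphi=x^2t^2+U(t)+W(x)-2yz. \]
A finite set of rows and columns with no zero value \emph{represents} the bipartite graph of the pairs with $\varphi<0$.

\begin{lemma}\label{lem:realize}
If a $C_4$-free graph $\Gamma$ with $n$ vertices is represented, then every 2-hop spanner of some $n$-vertex unit ball graph in $\R^4$ has at least $|E(\Gamma)|/2$ edges. If $y=z=0$ throughout, the same holds in $\R^3$.
\end{lemma}
\begin{proof}
Write $U(t)=u_0+u_1t$ and $W(x)=w_0+w_1x$. For small $\eps>0$, map a row to $a=(p,\sigma)$ and a column to $b=(q,1-\tau)$, where
\[ p=(\eps x,\,-\eps^3u_1/4,\,\eps^2y),\qquad q=(-\eps^3w_1/4,\,\eps t,\,\eps^2z/2). \]
Here $\sigma$ and $\tau$ are the roots near 0 of $|p|^2+\sigma^2-2\sigma=\eps^4u_0/2$ and $|q|^2+\tau^2-2\tau=\eps^4w_0/2$. Then $\sigma=\eps^2x^2/2+O(\eps^4)$ and $\tau=\eps^2t^2/2+O(\eps^4)$, so
\[ |a-b|^2-1=\eps^4(u_0+w_0)/2-2\ip pq+2\sigma\tau=\eps^4\varphi/2+O(\eps^6). \]
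Thus the unit ball graph consists of $\Gamma$ and a clique on each side. If $y=z=0$, the third coordinate vanishes.

An edge of $\Gamma$ missing from a 2-hop spanner is served by a path with exactly one clique edge. The endpoints of a clique edge have at most one common neighbor in $\Gamma$. So each spanner edge accounts for at most two edges of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:double}
For every $h\ge0$, some $C_4$-free graph $\Gamma_h$ with $2^h$ rows, $2^h$ columns and $2^h(1+h/2)$ edges is represented with $y=z=0$.
\end{lemma}
\begin{proof}
We maintain that the rows have distinct values of $x$ and the columns have distinct values of $t$. For $h=0$, take $x=t=0$, $U=-1$ and $W=0$.

Let $\Gamma_h$ have rows $(x_i,U_i)$, columns $(t_j,W_j)$ and values $\varphi_{ij}$. Fix $\theta>0$ smaller than $(x_i-x_k)^2$ for all $i\ne k$. For small $\eps>0$, define rows $a_i,a_j'$ and columns $b_j,b_i'$ by
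\begin{align*}
a_i&:\ x=\eps x_i, & U(t)&=x^2(1-2t)-2xt-\theta\eps^2+\eps^4U_i((t-1)/\eps),\\
b_j&:\ t=1+\eps t_j, & W(x)&=2xt+\theta\eps^2+\eps^4W_j(x/\eps),\\
a_j'&:\ x=1+\eps t_j, & U(t)&=\eps^4W_j(t/\eps),\\
b_i'&:\ t=\eps x_i, & W(x)&=t^2(1-2x)+\eps^4U_i((x-1)/\eps).
\end{align*}
Substitution gives
\begin{gather*}
\varphi(a_i,b_j)=\varphi(a_j',b_i')=\eps^4\varphi_{ij},\qquad \varphi(a_j',b_k)=3+O(\eps),\\
\varphi(a_i,b_k')=\eps^2\big((x_i-x_k)^2-\theta\big)+O(\eps^3).
\end{gather*}
So $\Gamma_{h+1}$ consists of two copies of $\Gamma_h$ joined by the $2^h$ matching edges $a_ib_i'$, and it has the stated number of edges. The matched vertices of each copy are pairwise nonadjacent. Hence every cycle that meets both copies has length at least 6.
\end{proof}

\begin{theorem}\label{thm:lb}
There are $n$-vertex unit ball graphs in $\R^3$ all of whose 2-hop spanners have $\Omega(n\log n)$ edges, and in $\R^4$ all of whose 2-hop spanners have $\Omega(n^{4/3})$ edges.
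\end{theorem}
\begin{proof}
The first claim follows from Lemmata~\ref{lem:realize} and~\ref{lem:double}. For the second, let $[k]=\{1,\dots,k\}$. Take the rows $(x,y)\in[k]\times[2k^2]$ with $U(t)=y^2-2xyt-\frac12$, and the columns $(t,z)\in[k]\times[k^2]$ with $W(x)=z^2+2tzx$. Then $\varphi=(y-tx-z)^2-\frac12$. The represented graph is a point-line incidence graph, hence $C_4$-free, with $3k^3$ vertices and $k^4$ edges. For other values of $n$, add isolated points.
\end{proof}

\section{Outlook}

The worst-case size of a 2-hop spanner of a unit ball graph is $\Theta(n)$ in the plane~\cite{CT} and $\Theta(n^{4/3})$ in $\R^4$. In $\R^3$ our bounds do not match, and we do not know whether $O(n\log n)$ edges suffice. Only one step of our proof loses more than a polylogarithmic factor: the selection and labeling of binary trees in Section~\ref{ss:proof}. A more economical way to find the configuration \eqref{eq:close} would give $n\plog$ edges.

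Lemma~\ref{lem:three} uses that the radii are equal, and we leave open whether the bound of Theorem~\ref{thm:main} holds for arbitrary radii. We also leave open the exponent for unit balls in dimensions $d\ge5$.

\begin{thebibliography}{9}
\bibitem{B} S.~Bhore, T.~M. Chan, Z.~Huang, S.~Smorodinsky, and C.~D. T\'oth. Sparse bounded hop-spanners for geometric intersection graphs. \emph{SoCG} 2025. arXiv:2504.05861.
\bibitem{CHP} T.~M. Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. \emph{SODA} 2023. arXiv:2112.14829.
\bibitem{CH} T.~M. Chan and Z.~Huang. Constant-hop spanners for more geometric intersection graphs, with even smaller size. \emph{SoCG} 2023. arXiv:2303.16303.
\bibitem{CT} J.~B. Conroy and C.~D. T\'oth. Hop-spanners for geometric intersection graphs. \emph{SoCG} 2022. arXiv:2112.07158.
\bibitem{DGT} A.~Dumitrescu, A.~Ghosh, and C.~D. T\'oth. Sparse hop spanners for unit disk graphs. arXiv:2002.07840.
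\bibitem{H} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon. $C_4$-free subgraphs of high degree with geometric applications. arXiv:2506.23942.
\bibitem{KP} G.~Kortsarz and D.~Peleg. Generating sparse 2-spanners. \emph{J. Algorithms} 17:222--236, 1994.
\bibitem{M} J.~Matou\v sek. Reporting points in halfspaces. \emph{Comput. Geom.} 2:169--186, 1992.
\bibitem{V} K.~R. Varadarajan. A divide-and-conquer algorithm for min-cost perfect matching in the plane. \emph{FOCS} 1998.
\end{thebibliography}

\end{document}
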